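\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\NN}{\mathcal N}
\newcommand{\vv}{\mathbf v}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\sS}{\mathsf S}\newcommand{\sO}{\mathsf O}\newcommand{\sT}{\mathsf T}
\newcommand{\sA}{\mathsf A}\newcommand{\sB}{\mathsf B}

\begin{document}
\title{Equal skew Schur functions with asymmetric cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McNamara and van Willigenburg conjectured that every equality of connected skew Schur functions arises by factoring a diagram and rotating some of the factors. We prove this for every diagram whose longest core components are placed asymmetrically, provided that the first two asymmetric positions are coprime. The thickness of the diagram, the number of its $2\times2$ blocks and the overlap between the factors are unrestricted. As an application we determine infinite families of equivalence classes for every possible overlap. The proof extracts the factorization from a cubic identity on the hypersurface where the Jacobi--Trudi determinant vanishes. The full conjecture is not settled here.
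\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

The determinants of Jacobi and Trudi, of Hamel and Goulden \cite{HG} and of Jin \cite{Jin} express a skew Schur function $s_D$ through rows, strips and thickened strips. Such formulas also show that different diagrams can have the same function. We then call the diagrams \emph{equivalent} and write $D\sim D'$. For instance, $D$ is equivalent to its rotation $D^*$ by $180$ degrees. Reiner, Shaw and van Willigenburg \cite[Section 6]{RSvW} proved that $s_D$ is irreducible when $D$ is connected, which reduces the study of $\sim$ to connected diagrams.

For ribbons, that is, connected diagrams without a $2\times2$ block, the answer is known. The operation $\circ$ is recalled in Subsection~\ref{ss:frames}.

\begin{theorem}[\cite{BTvW}]\label{T:BTW}
Two ribbons are equivalent if and only if they can be written as $\alpha_1\circ\cdots\circ\alpha_k$ and $\beta_1\circ\cdots\circ\beta_k$ with $\beta_i\in\{\alpha_i,\alpha_i^*\}$. Every equivalence class of ribbons has size a power of two.
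\end{theorem}

McNamara and van Willigenburg defined a composition $D\circ_{\mathcal W}\mathcal E$, in which copies of $\mathcal E$ overlap along $\mathcal W$. They conjectured that Theorem~\ref{T:BTW} extends to all connected diagrams with this operation \cite[Conjecture 5.7]{MvW}. They proved sufficiency under an extra hypothesis, which Olson-Harris \cite{OH} removed. Much less is known about necessity. Gutschwager \cite{G} treated multiplicity-free skew characters. The closest earlier result is due to Jin and Li \cite{JL}, who settled the diagrams with exactly one maximal $2\times m$ or $m\times2$ block.

\subsection{Our main results}
The \emph{core} $\widehat D$ of $D$ consists of the boxes $(i,j)\in D$ with $(i+1,j+1)\in D$. The \emph{length} of a connected component of the core is the number of its diagonals. Its \emph{offset} is the number of diagonals of $D$ to its southwest.

Suppose that $D$ is not a ribbon, and let $L$ be the largest length of a component. Let $X(D)$ be the set of offsets at which the components of length $L$ in $D$ and in $D^*$ disagree. This means that exactly one of the two diagrams has such a component there, or that both do and the two are inequivalent. With $n$ the number of diagonals, $X(D)$ is permuted without fixed points by $i\mapsto n-L-i$. So it is empty or has at least two elements.

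A \emph{frame} $\Phi$ encodes a pair $(\mathcal E,\mathcal W)$, and $\alpha\circ\Phi$ stands for $\alpha\circ_{\mathcal W}\mathcal E$; see Definition~\ref{D:frame}.

\begin{theorem}\label{T:main}
Let $D$ be a connected skew diagram such that $X(D)$ is nonempty and its two smallest elements are coprime. A skew diagram $D'$ satisfies $s_{D'}=s_D$ if and only if there are a frame $\Phi$ and equivalent ribbons $\alpha\sim\beta$ with
\[
D=\alpha\circ\Phi\qquad\text{and}\qquad D'\in\{\beta\circ\Phi,\ (\beta\circ\Phi)^*\}.
\]
\end{theorem}

Together with Theorem~\ref{T:BTW}, this gives the factorization conjectured by McNamara and van Willigenburg. No periodicity of $D$ is assumed: it is forced as soon as $D$ has an equivalent other than $D$ and $D^*$. The core may be arbitrarily thick and may have any number of mutually equivalent components.

Our second result lists whole equivalence classes.

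\begin{corollary}\label{C:main}
Let $\Phi$ be a frame with diagrams $\mathcal E$ and $\mathcal W$. Suppose that the core of $\mathcal E$ has a unique longest component, which has more diagonals than $\mathcal W$ and whose offsets in $\mathcal E$ and $\mathcal E^*$ are distinct and coprime. Then, for every ribbon $\alpha$, the class of $\alpha\circ\Phi$ consists of the diagrams $\beta\circ\Phi$ with $\beta\sim\alpha$ and their rotations. Its size is twice that of the class of $\alpha$, hence a power of two.
\end{corollary}

We do not prove the whole conjecture. Theorem~\ref{T:main} says nothing when $X(D)$ is empty or when its two smallest elements have a common factor.

\subsection{Paper outline}
Subsections~\ref{ss:words} and \ref{ss:frames} contain the definitions. Theorem~\ref{T:main} is proved in Section~\ref{S:proof}, and Corollary~\ref{C:main} in Section~\ref{S:app}.

\subsection{Diagrams and words}\label{ss:words}
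A connected diagram with $n$ diagonals is bounded by an upper and a lower lattice path, both running from the southwest corner to the northeast corner. Number their steps $0,\dots,n$.
\begin{itemize}
\item The \emph{word} of $D$ is $w_0w_1\cdots w_n$, where $w_i\subseteq\{1,2\}$ contains $1$ if the $i$th upper step is vertical and contains $2$ if the $i$th lower step is horizontal. We write $\nearrow,\searrow,1,2$ for the letters $\{1,2\},\varnothing,\{1\},\{2\}$. The word of $D^*$ is obtained by reversing the word and exchanging $\nearrow$ with $\searrow$.
\item The \emph{height} $\hgt(i)=\sum_{k\le i}(|w_k|-1)$ is the number of boxes on diagonal $i+1$. The words of connected diagrams are those with $\hgt(i)\ge1$ for $i<n$ and $\hgt(n)=0$.
\item A \emph{cut} is an index of height $1$. For consecutive cuts $e'<e$, the interval $[e'+1,e]$ is a \emph{segment}. A segment is either a single letter $1$ or $2$, or an interval $[i,i+\ell]$ carrying the word of a core component of offset $i$ and length $\ell$.
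\end{itemize}

\subsection{Frames}\label{ss:frames}
\begin{definition}\label{D:frame}
A \emph{frame} $\Phi=(\sS,\sO,\sT)$ consists of three words with the following properties.
\begin{enumerate}
\item The words $\sS$ and $\sT$ have the same number $n_0+1$ of letters, and $\sS$ arises from $\sT$ by adding two elements to its letters. We call these elements the \emph{slots}.
\item The word $\sS\sO\sT$ belongs to a connected diagram $\mathcal E$, and the last indices of $\sS$ and of $\sS\sO$ are cuts.
\end{enumerate}
Let $\sA$ be $\sT$ with the earlier slot added (the element $1$, in case of a tie), and let $\sB$ be $\sT$ with the other slot added. The \emph{period} of $\Phi$ is the number of letters of $\sS\sO$. For a ribbon $\alpha$ with word $\nearrow a_1\cdots a_{r-1}\searrow$, the diagram $\alpha\circ\Phi$ has the word
\[
\sS\,\sO\,\mathsf X_1\,\sO\,\mathsf X_2\cdots\mathsf X_{r-1}\,\sO\,\sT ,
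\]
where $\mathsf X_t=\sA$ if $a_t=1$ and $\mathsf X_t=\sB$ if $a_t=2$.
\end{definition}

Every connected diagram is a frame with $n_0=0$. When it is a ribbon, we recover the composition in Theorem~\ref{T:BTW}.

\begin{remark}
This is the operation of \cite{MvW} written in words. The overlap $\mathcal W$ is the diagram with word $\sA$, and it is empty if $n_0=0$. It lies at both ends of $\mathcal E$. A junction $\sB$ is the amalgamation $\mathcal E\amalg_{\mathcal W}\mathcal E$, and a junction $\sA$ is $\mathcal E\cdot_{\mathcal W}\mathcal E$. The four attachment types of \cite{MvW} record which boundary path carries each slot. The proofs below use only Definition~\ref{D:frame}.
\end{remark}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

The proof of necessity has four steps. First, we parametrize the hypersurface $s_D=0$ by a linear space of sparse vectors. Second, we show that two such parametrizations satisfy a cubic identity. Third, we deduce from its leading terms that the longest components repeat with some period $p$. Fourth, we restrict to smaller and smaller subspaces until they are compatible with shifts by multiples of $p$, and read off the frame. Sufficiency is proved at the end.

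The arguments of Euclidean type in the third and fourth steps are in the spirit of \cite{BTvW} and of the theorem of Fine and Wilf \cite{FW}. The comparison of two parametrizations was suggested by the theory of matrices with equal principal minors \cite{Loewy,CGGR}, although no result of that theory is used.

\subsection{From the determinant to sparse vectors}
Let $\A=\mathbb C[z]/(z^{n+1})$. The \emph{order} of an element is its lowest exponent. The \emph{monomials} of degree $i$ in $\A^2$ are $(z^i,0)$ and $(0,z^i)$, and we identify them with the elements $1$ and $2$ of the $i$th letter. Let $V_D$ be the span of the monomials in the word of $D$. For the form
\[
\langle(f,F),(g,G)\rangle=[z^n](fG-Fg)
\]
we have $V_D^\perp=V_{D^*}$.

We evaluate symmetric functions at a unit $\varphi=\varphi_0(1+h_1z+\dots+h_nz^n)$ of $\A$. The Jacobi--Trudi identity reads $s_D=\det(h_{k-i})$, with rows $i$ such that $1\in w_i$ and columns $k$ such that $2\notin w_k$. Hence $s_D(\varphi)=0$ if and only if $V_D$ contains a nonzero vector $(f,\varphi f)$. Deleting row $0$ and column $n$ gives
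\[
s_D=\pm h_n\,s_{\widehat D}+(\text{terms without }h_n).
\]
So a diagram equivalent to $D$, which is connected by irreducibility, has the same $n$, the same $s_{\widehat D}$ and the same $L$. Note also that proportional skew Schur functions are equal, since the lexicographically largest monomial has coefficient $1$.

Let $Z=\{\varphi: s_D(\varphi)=0,\ s_{\widehat D}(\varphi)\neq0\}$. For $\varphi\in Z$ there is a unique $\vv=(f,F)\in V_D$ with $F=\varphi f$ and $f(0)=1$. The map $\vv\mapsto F/f$ is an isomorphism from an open subset of $\{\vv\in V_D:f(0)=1\}$ onto $Z$.

We write tangent vectors to $Z$ as $\delta\varphi=\varphi\xi$. A vector $x=(x_1,x_2)\in V_D$ gives the tangent vector $\xi(x)=x_2/F-x_1/f$. Each tangent vector $\xi$ has a unique \emph{lift} $x$ with $x_1(0)=0$, and we put $R_D\xi=x_1/f$. Thus $R_D$ is the differential of $\log f$, and $x=(R_D\xi)\,\vv+(0,F\xi)$.

Fix algebraically independent complex numbers $h_1,\dots,h_L$, and call $\varphi$ \emph{admissible} if it has these coefficients. If a component $C$ of length $L$ occupies the segment $[s-L,s]$, put
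\[
\kappa_D(s)=-\,\partial\log s_C/\partial h_L .
\]
Otherwise put $\kappa_D(s)=0$. Each $s_C$ is irreducible and linear in $h_L$, so inequivalent components give rational functions with different poles. Their values are therefore linearly independent over $\mathbb Q$.

\begin{lemma}\label{L:lift}
Let $\varphi\in Z$ be admissible, and let $\xi=z^s+\cdots$ be a tangent vector of order $s$ with lift $x$.
\begin{enumerate}
\item If $e<s$ is a cut, then $x$ and $R_D\xi$ are divisible by $z^{e+1}$.
\item If $s$ is the last index of a segment, then every monomial of $V_D$ in that segment occurs in $x$.
\item $R_D\xi=\kappa_D(s)z^{s-L}+(\text{higher terms})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lift solves $x_2-\varphi x_1=F\xi$. In degrees $1,\dots,n-1$ this system is block triangular with respect to the segments. Up to nonzero factors, the diagonal blocks have determinants $1$ or $s_C(\varphi)\ne0$. This gives (1), and it gives (2) for a one-letter segment.

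Suppose that $C$ occupies $[s-\ell,s]$. Let $\vv_C\in V_C$ be the vector attached to the zero of $s_C$ with the given $\varphi_0,h_1,\dots,h_{\ell-1}$. Solving the block gives
\[
x\equiv-(\partial\log s_C/\partial h_\ell)\,z^{s-\ell}\,\vv_C\pmod{z^{s+1}}.
\]
The map $\vv_C\mapsto(\varphi_0,h_1,\dots,h_{\ell-1})$ is birational and defined over $\mathbb Q$. So no coordinate of $\vv_C$ vanishes at algebraically independent $h_i$, which proves (2). The same formula and (1) prove (3).
\end{proof}

\subsection{Pairs of subspaces and a cubic identity}
Let $D'\sim D$. We use the subscripts $1,2,3,4$ for $D,\ D',\ D'^*,\ D^*$. The four diagrams share $Z$. Put $\vv=\vv_1=(f,F)$ and
\[
\theta=f_3/f_1,\qquad Q=R_3-R_1,\qquad \mu=\kappa_3-\kappa_1,\qquad \textstyle\int\xi=[z^n]\,\theta fF\xi .
\]
Thus $\vv_3=\theta\vv$, and $Q$ is the differential of $\log\theta$.

\begin{definition}
A \emph{pair} consists of subspaces $W\subseteq V_1$ and $W'\subseteq V_3$ spanned by monomials, such that
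\begin{enumerate}
\item they contain all monomials of $V_1$ and $V_3$, respectively, of degree at most $L$;
\item for every $\varphi\in Z$, we have $\vv_1\in W$ if and only if $\vv_3\in W'$.
\end{enumerate}
\end{definition}

The points with $\vv_1\in W$ form a smooth variety $Z_W$. It has admissible points: truncate $\vv_1$ above degree $L$ at any admissible point of $Z$. Its tangent space is $T=\xi(W)=\xi'(W')$, where $\xi'$ is defined like $\xi$ using $\vv_3$.

Let $\NN=\{\iota\in\A:\int\iota\xi=0\text{ for all }\xi\in T\}$. Since $\langle\iota\theta\vv,x\rangle=\int\iota\,\xi(x)$ and $\langle\iota\vv,x'\rangle=\int\iota\,\xi'(x')$, we have
\begin{equation}\label{E:conormal}
\iota\in\NN\iff\iota\theta\vv\in W^\perp\iff\iota\vv\in W'^\perp .
\end{equation}

Apply this to the pair $(V_1,V_3)$ and $\iota=f_2/f_1$. It gives $f_1f_4=f_2f_3$, hence $\kappa_1+\kappa_4=\kappa_2+\kappa_3$. By linear independence,
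\begin{equation}\label{E:kappa}
\{\kappa_1(s),\kappa_4(s)\}=\{\kappa_2(s),\kappa_3(s)\}\quad\text{as multisets, for every } s.
\end{equation}
Rotation gives $\kappa_1(s)=\kappa_4(n+L-s)$ and $\kappa_2(s)=\kappa_3(n+L-s)$. Therefore $\mu(s)=-\mu(n+L-s)$. Also $\mu(s)=0$ for $s\le L$.

For $\iota\in\NN$, formula \eqref{E:conormal} shows that $\omega(\xi(x),\xi'(x'))=\langle\iota x,x'\rangle$ is a well-defined bilinear form on $T$. Inserting the lifts gives
\begin{equation}\label{E:omega}
\omega(\xi,\eta)=\textstyle\int\iota\,(\eta R_1\xi-\xi R_3\eta).
\end{equation}

\begin{lemma}\label{L:cubic}
The space $T$ is closed under the product $\xi*\eta=\xi Q\eta+\eta Q\xi$. The form $\omega$ is skew, and
\[
\omega(\xi_1,\xi_2*\xi_3)+\omega(\xi_2,\xi_3*\xi_1)+\omega(\xi_3,\xi_1*\xi_2)=0 .
\]
\end{lemma}

\begin{proof}
Take a curve $\varphi_t$ in $Z_W$ starting at $\varphi$ with tangent $\xi$. The spaces $\NN$ form a vector bundle, so $\iota$ extends to a section $\iota_t$. Put $\Lambda=ff_t(\varphi_t-\varphi)$, so that $\langle\lambda\vv,\vv_t\rangle=[z^n]\lambda\Lambda$ for $\lambda\in\A$.

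By \eqref{E:conormal} at both points, $[z^n]\lambda\Lambda=0$ for each of $\lambda=\iota\theta,\ \iota\theta_t,\ \iota_t\theta,\ \iota_t\theta_t$. So it also vanishes for
\[
\lambda=\iota(\theta_t-\theta),\qquad \lambda=(\iota_t-\iota)\theta,\qquad\lambda=(\iota_t-\iota)(\theta_t-\theta).
\]
Let $\dot\iota$ be the derivative of $\iota_t$ at $t=0$. The lowest terms in $t$ give
\[
\textstyle\int\iota\,\xi Q\xi=0,\qquad\int\dot\iota\,\xi=0,\qquad\int\dot\iota\,\xi Q\xi=0 .
\]
The first equation holds for all $\iota\in\NN$, so $\xi Q\xi\in T$. Differentiating $\langle\iota_t\vv_t,x'\rangle=0$ for $x'\in W'$ gives $\omega(\xi,\eta)=-\int\dot\iota\,\eta$. Hence $\omega(\xi,\xi)=\omega(\xi,\xi Q\xi)=0$. Now polarize.
\end{proof}

From now on all points are admissible. A \emph{hole} is an index in $[0,n]$ that is not the order of an element of $T$. The orders of the elements of $\NN$ are the numbers $n-s$ with $s$ a hole. The index $n$ is always a hole.

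\begin{lemma}\label{L:holes}
Each segment of $D$ contains as many holes as monomials of $V_1$ missing from $W$. If this number is positive, then the last index of the segment is a hole. The same holds for $D'^*$, $V_3$ and $W'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:lift}(1), for each cut $e$ the map $\xi$ is an isomorphism from $W\cap z^{e+1}\A^2$ onto $T\cap z^{e+1}\A$. A segment has as many indices as monomials of $V_1$, which gives the count. The second claim is Lemma~\ref{L:lift}(2).
\end{proof}

Let $N$ be a hole that equals $n$ or is a cut of $D'^*$, and let $\iota\in\NN$ have order $n-N$. Gaussian elimination gives a basis $e_s=z^s+\cdots$ of $T$ in which each $e_s$ pairs nontrivially under $\omega$ with at most one $e_{s'}$. We then call $s$ and $s'$ \emph{matched}. The unmatched indices are the orders occurring in the radical of $\omega$.

By \eqref{E:omega} and Lemma~\ref{L:lift}, matched indices satisfy $s,s'<N$ and $s+s'\le N+L$. We call $\{s,s'\}$ an \emph{arc} if moreover $s+s'\ge N$.

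\begin{lemma}\label{L:arc}
Let $x\in W$ and $x'\in W'$ be monomials of degrees $s$ and $N-s$ with $\langle z^{n-N}x,x'\rangle\neq0$. Then there is an arc $\{s_1,s_2\}$ with $s_1\ge s$ and $s_2\ge N-s$.
\end{lemma}

\begin{proof}
We have $\omega(\xi(x),\xi'(x'))=\langle\iota x,x'\rangle\neq0$, and the two arguments have orders at least $s$ and $N-s$.
\end{proof}

\subsection{The leading terms are periodic}
Let $M=N+d$ be the sum of the indices of some arc, so $0\le d\le L$. Put $\Delta=L-d$ and $\nu(s)=\omega(e_s,e_{M-s})$, taken to be $0$ if either index is a hole or out of range. Call $s$ \emph{usable} if it is not a hole and is not matched with an index larger than $M-s$.

By Lemma~\ref{L:lift}(3), $e_s*e_{s'}=(\mu(s)+\mu(s'))z^{s+s'-L}+\cdots$. So for usable indices with $s_1+s_2+s_3=M+L$, Lemma~\ref{L:cubic} becomes
\begin{equation}\label{E:triple}
\nu(s_1)\bigl(\mu(s_2)+\mu(s_3)\bigr)+\nu(s_2)\bigl(\mu(s_3)+\mu(s_1)\bigr)+\nu(s_3)\bigl(\mu(s_1)+\mu(s_2)\bigr)=0 .
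\end{equation}

Put $v_i=\nu(i+d)$. This sequence vanishes for $i\le0$ and satisfies $v_i=-v_{N-d-i}$. Let $(u_i)$ be a sequence that vanishes for $-L\le i\le0$, satisfies $u_i=-u_{N-L-i}$, and equals $\mu(i+L)$ at the indices that we use. For the triple $(b+L,\ c+L,\ N-m)$, equation \eqref{E:triple} reads
\begin{equation}\label{E:E}
v_m(u_b+u_c)+u_m(v_{b+\Delta}+v_{c+\Delta})=v_{b+\Delta}u_c+v_{c+\Delta}u_b,\qquad b+c+\Delta=m,\quad b,c\ge-L .
\end{equation}
Let $k$ be the least index with $v_k\neq0$, and let $j<j'$ be the two least positive indices at which $u$ is nonzero. In the next lemmas we record which triples are used, because later some indices will not be usable.

\begin{lemma}\label{L:coprime}
If $j$ and $j'$ are coprime, then $k>j+\Delta$. The proof uses \eqref{E:E} only for $m,b,c\le j'$.
\end{lemma}

\begin{proof}
Put $\delta=j'-j$, and write $\beta=b+\Delta$ and $\gamma=c+\Delta$. Taking $m=j$, first with $\beta,\gamma\ge1$ and then with $\beta=0$, gives
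\begin{equation}\label{E:A1}
v_\beta=-v_{j+\Delta-\beta}\quad(0<\beta<j+\Delta),\qquad v_{j+\Delta}=-v_j .
\end{equation}
Taking $j<m<j'$ and $c=j$ gives $v_m=v_{m-j}$; this also holds in the special case $b=j$. Taking $m=j'$ gives $v_\beta=-v_\gamma$ whenever $\beta+\gamma=j'+\Delta$ and $\beta,\gamma$ are positive and different from $j+\Delta$. With \eqref{E:A1}, this yields
\begin{equation}\label{E:A3}
v_{i+\delta}=v_i\qquad(0<i<j+\Delta,\ \ i+\delta\neq j+\Delta).
\end{equation}

The path $\delta,2\delta,3\delta,\dots$ modulo $j'$ visits each of $1,\dots,j'-1$ and ends at $j$. Each step adds $\delta$ or subtracts $j$. So $v$ is constant along the path, except possibly at a step from $j+\Delta-\delta$ to $j+\Delta$.

If $\Delta\ge\delta$, there is no such step. Then $v$ is constant on $[1,j'-1]$, and by \eqref{E:A3} also on $[1,j+\Delta-1]$. By \eqref{E:A1} it vanishes on $[1,j+\Delta]$.

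If $\Delta<\delta$, the part of the path from $j+\Delta$ to $j$ carries the value $0$, by \eqref{E:A1}. If the exceptional step occurs, then so does the part from $\delta$ to $j+\Delta-\delta$, again by \eqref{E:A1}. So $v$ vanishes on $[1,j'-1]\supseteq[1,j+\Delta]$.
\end{proof}

\begin{definition}
A \emph{pattern} $(p,n_0,U)$ consists of integers $p\geq 1$ and $0\le n_0\le L$, and a nonzero $p$-periodic sequence $U$ such that
\[
U_i=0\quad(-L\le i\le0),\qquad U_i=-U_{n_0-L-i}\quad(i\in\mathbb Z).
\]
It is \emph{primitive} if there is no pattern $(q,n_0,U')$, with $q$ a proper divisor of $p$, such that $U_i=U'_i$ for all $i\not\equiv n_0-L\pmod q$. We say that $\mu$ \emph{follows} the pattern below $N$ if $N\equiv n_0\pmod p$ and $\mu(s)=U_{s-L}$ for all $0\le s<N$ with $s\not\equiv n_0\pmod p$.
\end{definition}

The nonzero terms of $U$ in $[1,p]$ lie in $[n_0+1,p-L-1]$, and there are at least two of them. In particular $p>L$. If $\mu$ follows a pattern, then it follows a primitive one whose period divides $p$. For a primitive pattern, $p$ is the least period of $U$.

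\begin{lemma}\label{L:euclid}
Let $U$ have least period $q$ and satisfy $U_b=-U_{-\Delta-b}$. If $q\nmid t$, then $U_b\ne U_{b-t}$ for some $b\not\equiv t,-\Delta\pmod q$.
\end{lemma}

\begin{proof}
Suppose not, and consider the cycles of translation by $t$ on $\mathbb Z/q$. Then $U$ is constant along every edge, except perhaps the edges $(0,t)$ and $(-\Delta-t,-\Delta)$. On a cycle containing at most one of these, $U$ is constant. If they are two different edges of one cycle, they split it into two paths. Each path is stable under $b\mapsto-\Delta-b$, so $U$ vanishes on both. Hence $U$ has period $\gcd(q,t)<q$, a contradiction.
\end{proof}

\begin{lemma}\label{L:induct}
Suppose that $k>j+\Delta$.
\begin{enumerate}
\item There is a pattern $(q,d,U')$ such that $q$ divides $k$, $q$ is the least period of $U'$, and $u=U'$ on $[-L,k]$. The proof uses \eqref{E:E} only for $m\le k$ and $b,c\le k-\Delta$.
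\item Consider the statement
\[
(\mathrm I_i)\qquad v_i=0\ \text{ unless } q\mid i,\qquad\text{and}\qquad u_i=U'_i\ \text{ unless } i\equiv-\Delta\pmod q .
\]
If $m>k$ and $(\mathrm I_i)$ holds for all $i<m$, then $(\mathrm I_m)$ holds. The proof uses \eqref{E:E} only for this $m$, with $1\le b,c<m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For positive $m$ with $k-L\le m<k$, take $b=k-\Delta$ and $c=m-k$. This gives $u_mv_k=0$. For $m=k$ and $c=0$ we get $u_k=-u_{k-\Delta}$, so $u_k=0$. Thus $u$ vanishes on $[k-L,k]$. For $m=k$ and $b,c\ge1$ we get $u_b=-u_{k-\Delta-b}$. Let $U'$ be the $k$-periodic extension of $u_1,\dots,u_k$.

(2) (a) Suppose that $v_m\ne0$. Let $1\le b\le q$ and $c=m-\Delta-b$, with $b,c\not\equiv-\Delta\pmod q$. If $c\ge1$, then $v_{b+\Delta}=v_{c+\Delta}=0$, and \eqref{E:E} gives $U'_b=-U'_c$. If $c\le0$, then $b>q-L$ and $c>-L$, so $U'_b=U'_c=0$. Hence $U'_b=U'_{b-m}$ for all $b\not\equiv m,-\Delta$. By Lemma~\ref{L:euclid}, $q$ divides $m$.

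(b) Suppose that $m\not\equiv-\Delta$. Taking $b=k-\Delta$ and $c=m-k$ gives $v_k(u_m-U'_m)=-v_mU'_m$. The right side vanishes by (a), because $U'_0=0$.
\end{proof}

\begin{proposition}\label{P:first}
Suppose that there is no hole below $N$, that $\mu(s)=-\mu(N+L-s)$ for $L<s<N$, and that an arc exists. Take $M$ maximal and $u_i=\mu(i+L)$ for $i<N-L$, and suppose that $k>j+\Delta$. Then $\mu$ follows a primitive pattern $(p,n_0,U)$ below $N$, with $N\ge3p+n_0$. The two least positive indices at which $U$ is nonzero are $j$ and $j'$, and $j'<k$.
\end{proposition}

\begin{proof}
All indices below $N$ are usable, so $(\mathrm I_m)$ holds for all $m\le N$. The indices $k$ and $N-d-k$ are distinct elements of the support of $v$. So $N-d$ is a multiple of $q$ and is at least $3q$. Thus $\mu$ follows $(q,d,U')$. Pass to a primitive pattern. Its sequence $U$ agrees with $u$ on $[1,p-L-1]$ and has two nonzero terms there.
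\end{proof}

\begin{proposition}\label{P:lattice}
Suppose that $\mu$ follows a primitive pattern $(p,n_0,U)$ below $N\ge2p+n_0$, and that the two least positive indices at which $U$ is nonzero are coprime. Suppose that every hole below $N$ is at least $p$ and congruent to $n_0$ modulo $p$. Then both indices of every arc are congruent to $n_0$ modulo $p$, and so lie in $[p,N-p]$.
\end{proposition}

\begin{proof}
Suppose not, and let $M$ be the largest sum of an offending arc. The other arcs have their indices in $[p,N-p]$. So every index below $N$ is usable, except perhaps those that are at least $p$ and congruent to $n_0$. Take $u=U$ and put $\lambda=p+n_0-L$. Then \eqref{E:E} is available for $1\le m<2p$ with $m\ne p$, and for $b,c<\lambda+p$ different from $\lambda$. Step (a) of Lemma~\ref{L:induct} is available for $m=p$ too. Indeed, $v_m\neq0$ makes $N-m$ usable, and $u_m$ plays no role in that step.

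Let $s_0$ be the least index with $\nu(s_0)\ne0$ and $s_0\not\equiv n_0\pmod p$. Apply \eqref{E:triple} with $s_3=M-s_0$. It gives $U_b=-U_c$ whenever $b,c\ge1$, $b+c=s_0-L$ and $b,c\not\equiv n_0-L$. If $s_0\ge p$, the same equality holds for $b\le p$ and $c\le0$, where both sides vanish. Then $U_b=U_{b-t}$ for $t=s_0-n_0$ and all $b\not\equiv t,\ n_0-L$. This contradicts Lemma~\ref{L:euclid}.

Hence $k+d\le s_0<p$. Lemma~\ref{L:coprime} and Lemma~\ref{L:induct}(1) apply and give a pattern $(q,d,U')$ with $q\le k<p$. By Lemma~\ref{L:induct}(2), $(\mathrm I_m)$ holds for $m\le\lambda$, except perhaps for its assertion about $u_p$.

Now $U_b=-U_{\lambda-b}$. Therefore $U'_b=-U'_{\lambda-b}$ for $1\le b\le q$ with $b,\lambda-b\not\equiv-\Delta\pmod q$; when $b\ge\lambda$ both sides vanish. By Lemma~\ref{L:euclid}, $q$ divides $\lambda+\Delta=p+n_0-d$. This number exceeds $k$, so $\lambda+\Delta\ge2q$.

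If $d=n_0$, then $q$ is a proper divisor of $p$, and $U$ agrees with $U'$ outside the class of $-\Delta$ modulo $q$. This contradicts primitivity.

If $d\ne n_0$, then $q\nmid p$, because $|d-n_0|\le L<q$. We continue the induction for $m<p+q$, making no assertion about $u_p$. The index $\lambda$ is never needed, since $\lambda\equiv-\Delta\pmod q$. In step (b) we have $c=m-k<p$. If $c=p$ occurs in step (a), we use $(b+q,p-q)$ in place of $(b,p)$. This is allowed because $b+q<2q-\Delta\le\lambda$. We conclude that
\[
U'_i=U_i=U_{p+i}=U'_{p+i}\qquad(0<i<q,\ \ p+i\not\equiv-\Delta \bmod q).
\]
This contradicts Lemma~\ref{L:euclid} with $t=p$.
\end{proof}

\subsection{Shrinking a pair}\label{ss:shrink}
Assume the hypothesis of Theorem~\ref{T:main}. By \eqref{E:kappa}, the set $X(D)+L$ is the disjoint union of the supports of $\mu=\kappa_3-\kappa_1$ and $\kappa_2-\kappa_1$. Replacing $D'$ by $D'^*$ if necessary, we arrange that its least element is in the support of $\mu$. If $D'=D$, the conclusion holds with $\alpha=\beta$ a single box. So assume that $D'\neq D$.

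Take the pair $(V_1,V_3)$ and $N=n$. Some monomial of $V_1$ is not in $V_2=V_3^\perp$, so an arc exists by Lemma~\ref{L:arc}. By \eqref{E:omega}, the arcs with sum $n+L$ are given by the support of $\kappa_2-\kappa_1$.

If there is no such arc, then the support of $u$ is $X(D)$, and Lemma~\ref{L:coprime} gives $k>j+\Delta$. If there is one, then $\Delta=0$ and $k>j$ by our choice of $D'$. In both cases Proposition~\ref{P:first} applies, and $j,j'$ are the two least elements of $X(D)$.

We fix the resulting primitive pattern $(p,n_0,U)$ and write $n=rp+n_0$, where $r\ge3$.

Call a pair \emph{good} if at some admissible point its holes below $n$ are the numbers $tp+n_0$ with $t$ in a set $H\subseteq[1,r-1]$. Since $p>L$, Lemma~\ref{L:holes} shows that these holes are cuts of $D$ and of $D'^*$, and that $H$ is the same at all admissible points. Put $Y=\{0\}\cup(r-H)$. The orders occurring in $\NN$ are the numbers $yp$ with $y\in Y$. The pair $(V_1,V_3)$ is good, with $H=\varnothing$.

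\begin{proposition}\label{P:shrink}
Let $(W,W')$ be good and let $y\in Y$.
\begin{enumerate}
\item If $y\le r-2$, then
\[
W_{\rm new}=\{x\in W:z^{yp}x\in W'^\perp\},\qquad W'_{\rm new}=\{x'\in W':z^{yp}x'\in W^\perp\}
\]
form a good pair. The new elements of $H$ come in couples $t\neq t'$ with $t+t'=r-y$.
\item If $y=r-1$, then $z^{yp}x\in W'^\perp$ for every monomial $x\in W$ with degree in $[0,n_0]$ or in $[p,p+n_0]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $N=n-yp$.

(1) By Proposition~\ref{P:lattice}, for any $\iota$ of order $yp$ all arcs have their indices in $[p,N-p]$. By Lemma~\ref{L:arc}, no monomial of degree at most $L$ is removed from $W$ or from $W'$. By \eqref{E:conormal}, for a point of $Z_W$ each of the conditions $\vv_1\in W_{\rm new}$ and $\vv_3\in W'_{\rm new}$ means that $z^{yp}\in\NN$. So we have a pair.

Take an admissible point of $Z_{W_{\rm new}}$, and take $\iota=z^{yp}$ for the old pair. The radical of $\omega$ is $\xi(W_{\rm new})$, so the new holes are exactly the matched indices. We claim that all matched couples are arcs.

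Suppose that $s,s'$ are matched and $s+s'<N$, and write $e_s=\xi(x)$. Then $\langle z^{yp}x,x'\rangle=0$ for every monomial $x'\in W'$ of degree at least $N-s$. So the part of $x$ of degree at most $s$ lies in $W_{\rm new}$. Hence $e_s$ is the sum of an element of the radical and an element of $T$ of order greater than $s$. This gives $\omega(e_s,e_{s'})=0$, a contradiction.

By Proposition~\ref{P:lattice}, the arcs have the form $\{tp+n_0,\ t'p+n_0\}$ with $t,t'\ge1$. Their sums lie in $[N,N+L]$, which forces $t+t'=r-y$.

(2) Here $N=p+n_0$. There is no hole below $N$, and $\mu(s)=U_{s-L}$ for all $s<N$. If there is no arc, Lemma~\ref{L:arc} gives the claim. Otherwise Lemma~\ref{L:coprime} and Proposition~\ref{P:first} give a primitive pattern below $N$ with some period $p'>L$. By Proposition~\ref{P:lattice}, applied to this pattern, all arcs have their indices at most $N-p'$. By Lemma~\ref{L:arc}, the claim holds in degrees at most $L$ and at least $N-L$.
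\end{proof}

We call the operation in (1) the \emph{step} $y$. We first perform step $0$ on $(V_1,V_3)$ and set $g=r$. Then we repeat the following rule.
\begin{itemize}
\item If some element of $H$ is not divisible by $g$, let $t$ be the least one. Replace $g$ by $\gcd(g,t)$, and perform step $r-t$ if $t\ge2$.
\item Otherwise, perform any step that changes the pair. If there is none, stop.
\end{itemize}
The process terminates, and every step performed so far is divisible by the current $g$. Let $g_\infty$ be the final value of $g$. For the final pair, $g_\infty$ divides all elements of $H$ and $Y$, and
\begin{equation}\label{E:stable}
z^{yp}W\subseteq W'^\perp\qquad(y\in Y,\ y\le r-2).
\end{equation}

\subsection{Recovering the frame}
For $0\le t\le r$, call $[tp,tp+n_0]$ the $t$th \emph{block}. We compare sets of monomials in different places after shifting them by multiples of $p$.

\subsubsection*{Common cuts}
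For $0\le t<r$ we have $\mu(j+tp+L)=U_j\ne0$. By \eqref{E:kappa} and linear independence, there are two possibilities. Either $D$ and $D'$ both have a component of length $L$ at all the offsets $j+tp$, or $D^*$ and $D'^*$ do. Rotating in the second case, we find $i_0$ with $n_0<i_0<p$ such that $i_0-1+tp$ is a cut of both $D$ and $D'$ for $0\le t<r$.

For $0<t<r$, call $[tp+i_0-p,\ tp+i_0-1]$ the $t$th \emph{cell}. It contains the $t$th block. It holds exactly $p$ monomials of $V_1$ and exactly $p$ of $V_2$.

By Lemma~\ref{L:holes}, a good pair has the following form.
\begin{itemize}
\item $W$ is $V_1$ with one monomial removed for each $t\in H$, from the segment of $D$ ending at $tp+n_0$.
\item $W'^\perp$ is $V_2$ with one monomial added for each nonzero $y\in Y$, in the segment of $D'$ beginning at $yp$.
\end{itemize}

\subsubsection*{Special blocks}
Suppose that step $y$ puts $t$ into $H$. It also puts $r-y-t$ into $H$, so it puts $t+y$ into $Y$. Thus exactly one monomial $x$ in cell $t$ of $V_1$ is missing from cell $t+y$ of $V_2$. By counting, exactly one monomial $x'$ of the latter cell is missing from the former.

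The monomial $x$ is the one removed from $W$, and its shift is the one added to $W'^\perp$. By the description above, $x$ lies in the block. The same description says that $D$ has a cut at the end of block $t$, and that $D'$ has a cut just before block $t+y$.

If $x'$ lay before the block, $D$ would have height $0$ just before block $t$. If it lay after the block, $D'$ would have height $0$ at the end of block $t+y$. So $x'$ lies in the block. Consequently the two cells agree outside their blocks, both blocks are bounded by cuts, and they consist of $n_0+1$ monomials each and differ by one exchange.

Step $0$ replaces $V_1$ by $V_1\cap V_2$ and creates a nonempty set $H_0=r-H_0$. The words of $D$ and $D'$ differ exactly in the blocks $t\in H_0$.

From now on $(W,W')$ is the final pair. Call $t$ \emph{special} if it is a nonzero element of $H\cup Y$. Each special index occurs as $t$ or as $t+y$ in the discussion above.

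Let $\sS$ and $\sT$ be the blocks $0$ and $r$ of $D$. Heights are positive, so $|\sS|\ge n_0+2$ and $|\sT|\le n_0$. We now use \eqref{E:stable} and Proposition~\ref{P:shrink}(2).
\begin{itemize}
\item For nonzero $y\in Y$, block $y$ of $W'^\perp$ contains $\sS$. It has $n_0+2$ monomials, so it equals $\sS$.
\item For $t\in H$, block $t$ of $W$ is contained in $\sT$. It has $n_0$ monomials, so it equals $\sT$.
\end{itemize}
Hence the two blocks compared above have union $\sS$ and intersection $\sT$. So $\sS$ is $\sT$ with two slots added, and every special block of $D$ or $D'$ is one of the intermediate words $\sA,\sB$. Moreover $n_0$ and $rp-1$ are cuts.

\subsubsection*{Periodicity}
Let $O_t$ be the common part of $D$ and $D'$ between the blocks $t$ and $t+1$. For $0<t<r$, call block $t$ \emph{free} if $g_\infty\mid t$ and the block is $\sA$ or $\sB$. Special blocks are free.

\begin{lemma}\label{L:periodic}
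Let $g$ be any value taken in the process. Then $O_t$ depends only on $t$ modulo $g$. For $0<t<r$, whether block $t$ is free depends only on $t$ modulo $g$, and so does the block itself if it is not free. Block $t$ is free when $g\mid t$.
\end{lemma}

\begin{proof}
This is trivial for $g=r$. Assume it for $g$, and suppose that the process passes to $\gcd(g,t)$. Let $t'$ be the element of $H$ created together with $t$. Then $g\mid t+t'$, and $t'>t$ by the choice of $t$. Put $y=r-t\equiv-t$ and $y'=r-t'\equiv t$ modulo $g$. Since $t'\ge2$, \eqref{E:stable} applies to $y'$.

Either $t'>g$, or $t+t'=g$. In the second case $H$ had no element in $(0,t)$ when $t$ was chosen. The step $y$ performed at that moment therefore shows:
\begin{equation}\label{E:dagger}
\text{for }0<i<t,\text{ the blocks }i\text{ and }i+y\text{ are equal or both special.}
\end{equation}

We treat the words $O_i$ first. By \eqref{E:stable}, $O_i\subseteq O_{i+y'}=O_{i+t}$ for $0\le i<t'$. If $t'>g$, this covers all residues, and going around each cycle gives equality.

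Let $t+t'=g$. The stretch strictly between the blocks $0$ and $t$ is bounded by cuts, and so is the stretch between the blocks $y$ and $r$. They therefore have equally many monomials. By \eqref{E:dagger},
\[
\sum_{0\le i<t}|O_i|=\sum_{0\le i<t}|O_{i+y}|=\sum_{t'\le i<g}|O_i| .
\]
Subtracting from the sum over a period shows that the inclusions $O_i\subseteq O_{i+t}$ for $0\le i<t'$ are equalities. For $t=1$ this suffices. For $t\ge2$, \eqref{E:stable} also gives $O_i\subseteq O_{i+y}$ for $0\le i<t$, and these are equalities by the same display. So $O_i$ has period $\gcd(g,t)$. Every cell has $p$ monomials, so the sizes of the blocks $1,\dots,r-1$ have this period too.

Now let $\mathsf C$ occur as a block that is not free. Let $\Sigma\subseteq\mathbb Z/g$ be the set of residues where it so occurs, taking only multiples of $g_\infty$ or only non-multiples. The set $\Sigma$ avoids $0,t,t'$. For $0<i<t'$, compare the blocks $i$ and $i+y'$ by \eqref{E:stable}. They have the same size.
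\begin{itemize}
\item If $i\in\Sigma$, then $i+y'\in\Sigma$, or else $i+y'$ is special and $\mathsf C\subseteq\sS$.
\item If $i+y'\in\Sigma$, then $i\in\Sigma$, or else $i$ is special and $\mathsf C\supseteq\sT$.
\end{itemize}
In either exceptional case $|\mathsf C|=n_0+1$ and $g_\infty\mid i$. Since $\mathsf C$ is not free, at least one of the two exceptions never occurs.

Suppose that the first never occurs, and let $\rho\in\Sigma$. If $\rho$ has a representative in $(0,t')$, then $\rho+t\in\Sigma$. Otherwise $t+t'=g$ and $t'<\rho<g$. Then \eqref{E:dagger} with $i=\rho-t'$ gives $\rho+t\in\Sigma$.

Suppose that the second never occurs, and let $\rho\in\Sigma$. If $\rho-t$ has a representative in $(0,t')$, then $\rho-t\in\Sigma$. Otherwise $t+t'=g$ and $0<\rho<t$. Then \eqref{E:dagger} with $i=\rho$ gives $\rho-t\in\Sigma$.

So $\Sigma$ is invariant under translation by $t$. Since block $t$ is free, the lemma holds for $\gcd(g,t)$.
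\end{proof}

Apply the lemma with $g=g_\infty$. Let $\sO$ be the part of the word of $D$ strictly between the blocks $0$ and $g_\infty$. The same word stands between any two consecutive blocks with indices divisible by $g_\infty$, in both $D$ and $D'$. The interior blocks with such indices are $\sA$ or $\sB$. The cells are bounded by cuts, so $\sO$ does not change the height. Hence $\Phi=(\sS,\sO,\sT)$ is a frame of period $g_\infty p$, and
\[
D=\alpha\circ\Phi,\qquad D'=\beta\circ\Phi
\]
for two ribbons $\alpha,\beta$ of the same size.

\subsection{Comparing the outer ribbons}
The next proposition completes the proof of both directions of Theorem~\ref{T:main}. Its ``if'' part is a case of the sufficiency results of \cite{MvW,OH}. We include a short proof of both parts.

\begin{proposition}\label{P:outer}
Let $\Phi$ be a frame, and let $\alpha,\beta$ be ribbons with $r$ boxes. Then $\alpha\circ\Phi\sim\beta\circ\Phi$ if and only if $\alpha\sim\beta$.
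\end{proposition}

\begin{proof}
Let $P$ be the period, and put $n=rP+n_0$ and $\zeta=z^P$. Let $V\subseteq\A^2$ be the span of the monomials of the word $\sS\sO\sS\sO\cdots\sS$, with $r+1$ copies of $\sS$. It is stable under multiplication by $\zeta$.

Suppose that $s_C(\varphi)\ne0$ for all core components $C$ of the word $\sS\sO\sA\sO\sB\sO\sT$. As in Lemma~\ref{L:lift}, the map $x\mapsto x_2-\varphi x_1$ from $V$ to $\A$ is onto, and its kernel contains a vector $\vv$ of order $0$. The kernel has dimension $r+1$, so it equals $\mathbb C[\zeta]\,\vv$.

Let $X_1(\zeta)$ and $X_2(\zeta)$ collect the coordinates of $\vv$ at the slots of $\sA$ and of $\sB$. Suppose that both have nonzero constant terms, and put $\tilde\varphi=X_2/X_1$ modulo $\zeta^{r+1}$. For $\lambda\in\mathbb C[\zeta]$, we have $\lambda\vv\in V_{\alpha\circ\Phi}$ if and only if $(\lambda X_1,\lambda X_2)\in V_\alpha$. Therefore
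\[
s_{\alpha\circ\Phi}(\varphi)=0\iff s_\alpha(\tilde\varphi)=0 .
\]

Our assumptions on $\varphi$ involve only $h_1,\dots,h_{P-1}$. They hold for generic $\vv\in V$, so they define a dense open set, which meets the hypersurface $s_{\alpha\circ\Phi}=0$. The coefficients of $X_1$ and $X_2$ are independent coordinates on $V$, so $\tilde\varphi$ takes every value up to a scalar factor. Thus $s_{\alpha\circ\Phi}$ and $s_{\beta\circ\Phi}$ have the same zeros if and only if $s_\alpha$ and $s_\beta$ do. All four functions are irreducible, and the proposition follows.
\end{proof}

\section{Application to equivalence classes with a prescribed overlap}\label{S:app}

\begin{proof}[Proof of Corollary~\ref{C:main}]
Let $P$ be the period of $\Phi$, and let $C$ be the longest component of the core of $\mathcal E$. Its length $L$ exceeds the number of diagonals of $\mathcal W$, so $C$ lies in $\sO$ and $L<P$. The components of length $L$ in $D=\alpha\circ\Phi$ are the copies of $C$. Hence $X(D)$ consists of the two given offsets and their translates by multiples of $P$, and Theorem~\ref{T:main} applies.

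Let $D'\sim D$ with $D'\notin\{D,D^*\}$. Normalize $D'$ as in Subsection~\ref{ss:shrink}, and let $(p,n_0,U)$ be the pattern found there. Then $\mu(j+p+L)=\mu(j+L)\ne0$. By \eqref{E:kappa}, $\mu$ agrees with $\kappa_4-\kappa_1$ wherever it is nonzero. The latter function takes opposite values on the two residue classes modulo $P$ that make up its support. So $P$ divides $p$.

Since $n_0\le L<P$ and $n\equiv n_0\pmod P$, the number $n_0$ is the number of diagonals of $\mathcal W$. So the frame constructed in Section~\ref{S:proof} has the same words $\sS$ and $\sT$ as $\Phi$, and its period is a multiple of $P$. Hence $D'$ arises from $D$ by exchanging some junctions $\sA$ and $\sB$. Thus $D'=\beta\circ\Phi$, and $\beta\sim\alpha$ by Proposition~\ref{P:outer}.

Conversely, all these diagrams and their rotations are equivalent to $D$. No diagram $\beta\circ\Phi$ is the rotation of another, because the offsets of the longest components differ. The count now follows from Theorem~\ref{T:BTW}.
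\end{proof}

Every overlap occurs in Corollary~\ref{C:main}. Given any frame, insert at the start of $\sO$ the word of a connected diagram with sufficiently many diagonals. This component has offset $n_0+1$ in $\mathcal E$. Then append letters $1$ to $\sO$ until its offset in $\mathcal E^*$ is larger than $n_0+1$ and coprime to it.

\begin{example}
Take $\sS=\nearrow\nearrow\searrow$, $\ \sO=\nearrow11\searrow2$ and $\sT=\nearrow\searrow\searrow$. The overlap is a domino. The longest component has length $3$, and its offsets in $\mathcal E$ and $\mathcal E^*$ are $3$ and $4$. For a ribbon $\alpha$ with $r$ boxes, the core of $\alpha\circ\Phi$ has $2r+1$ components, of which $r$ are copies of the longest one. Its equivalence class is exactly twice as large as that of $\alpha$.
\end{example}

\begin{remark}
The hypothesis of Theorem~\ref{T:main} has two effects in the proof. It excludes a finer period hidden below the first asymmetry. It also makes every core component shorter than the period, so that $s_{\widehat D}$ does not vanish identically on the subspaces of Subsection~\ref{ss:shrink}. When the outer factor is not a ribbon, the core has components longer than the period, and this can fail. That case needs a further idea.
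\end{remark}

\end{document}
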